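\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}

\title{A short proof of the representability theorem for smooth stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kawamata's theorem that a fully faithful exact
functor between derived categories of projective orbifolds is an integral
functor with a unique kernel.
A single induction on Tor-amplitude carries the isomorphism of functors from
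sufficiently positive vector bundles to all complexes.
\end{abstract}


\section{Introduction}

Orlov \cite{Orlov} proved that fully faithful exact functors between derived
categories of smooth projective varieties are given by objects on the product,
and Kawamata \cite{Kawamata} proved the same for projective orbifolds.
The aim of this paper is to derive Kawamata's theorem directly from Serre's
theorems on ample line bundles and the axioms of triangulated categories.

We write $D^b(\cX)$ for the bounded derived category of coherent sheaves on a
stack $\cX$.
An object $e \in D^b(\cX \times \cY)$ is the {\it kernel} of the
{\it integral functor}
\[
\Phi^e: D^b(\cX) \to D^b(\cY), \qquad \Phi^e(a) = p_{2*}(e \otimes p_1^*a),
\]
where all operations are derived.
The statement to be proved is the following:

\begin{Thm}[\cite{Kawamata}~Theorem~1.1]\label{main}
Let $\cX$ and $\cY$ be the smooth stacks associated to normal projective
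varieties $X$ and $Y$ with only quotient singularities.
For every fully faithful exact functor
\[
F: D^b(\cX) \to D^b(\cY)
\]
there is an object $e \in D^b(\cX \times \cY)$, unique up to isomorphism,
such that $F \cong \Phi^e$.
\end{Thm}

In \cite{Kawamata} the functor is also assumed to have a left adjoint.
We shall not use one.

The proof in \cite{Kawamata} rests on a Koszul resolution on a Galois covering,
on left and right convolutions, and on the extension theorem
\cite{Orlov}~Proposition~2.16.
The closest work to ours is that of Canonaco and Stellari \cite{CS1}, carried
out for stacks by Peng \cite{Peng2}.
They show that any resolution of the diagonal by box products of vector bundles
can be used.
Their isomorphism $F \cong \Phi^e$ is then built in stages.
It is defined on positive bundles by the uniqueness and functoriality of
convolutions, and extended to an ample sequence.
It is next extended to all sheaves by comparing resolutions, and shown to
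respect the higher Ext groups.
Finally it is extended to complexes by Orlov's double induction on their
lengths (see also \cite{CS2}~\S 3).
Olander \cite{Olander} and Peng \cite{Peng1} start from skyscraper sheaves and
a classification of functors between abelian categories, while Lunts and Orlov
\cite{LO} use dg lifts and To\"en's theorem \cite{Toen}.
These approaches also end with a version of Orlov's extension theorem.
All these works treat more general situations, which we do not pursue.

Our main observation is that these stages can be replaced by one.
For a fixed vector bundle $A$, let $\cC_r$ be the category of complexes $a$ of
Tor-amplitude in $[-r,0]$ such that $A \otimes a$ has no hypercohomology in
positive degrees.
For a suitable $A$, the construction of $e$ itself gives an isomorphism
$\Phi^e \cong F$ on $\cC_0$.
Every object of $\cC_r$ is the cone of a morphism of $\cC_{r-1}$, and every
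complex has a shift in some $\cC_r$.
Thus an induction on $r$ finishes the proof, and general coherent sheaves and
their Ext groups never have to be treated separately.
We also avoid the uniqueness and functoriality of convolutions: we move a
convolution back to $\cX$ by $F^{-1}$ and take its zeroth cohomology sheaf.
The proof uses neither adjoints of $F$, Serre duality, the Beilinson resolution,
nor dg categories.

In \S 2 we construct a convolution and compute its cohomology.
In \S 3 we transfer Serre's theorems to the stack and resolve the diagonal.
These two sections consist of known material, with proofs.
In \S 4 we carry out the induction on $r$ (Theorem~\ref{extension}).
The device which makes a morphism of cones unique there is dual to the one in
\cite{Orlov}~Proposition~2.16; the new ingredient is the filtration by the
$\cC_r$.
Theorem~\ref{main} is proved in \S 5, where the kernel is the same as in
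\cite{Kawamata} and \cite{CS1}.

The base field is $\mathbb{C}$, and functors are $\mathbb{C}$-linear as usual.
We write $H^j(a)$ for the cohomology sheaves of a complex and $H^j(\cX,a)$ for
its hypercohomology.
The symbols $D^{\le j}$, $D^{\ge j}$, $D^{[i,j]}$ and the truncations $\tau$
refer to the standard $t$-structure.
We use freely the projection formula, flat base change, and the duality
$a \mapsto a^{\vee} = R\mathcal{H}om(a, \cO)$ of perfect complexes.


\section{Convolution}

Let
\[
\begin{CD}
c_N @>{\delta_N}>> c_{N-1} @>>> \cdots @>{\delta_1}>> c_0
\end{CD}
\]
be morphisms in a triangulated category such that $\delta_i\delta_{i+1} = 0$,
and put $c_{N+1} = 0$.
We call an object $t$ {\it admissible} if $\Hom(c_i[r], t) = 0$ for all $i$ and
all $r > 0$.
The object $e_0$ below is a convolution in the sense of \cite{Orlov}~\S 1.

\begin{Lem}\label{conv}
Assume that the $c_i$ are admissible.
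Then there are distinguished triangles
\[
\begin{CD}
e_{i+1} @>{u_i}>> c_i @>{v_i}>> e_i @>>> e_{i+1}[1]
\end{CD}
\qquad (0 \le i \le N)
\]
with $e_{N+1} = 0$ and $u_iv_{i+1} = \delta_{i+1}$, which have the following
properties.

(1) If $t$ is admissible, then every morphism $\gamma: c_i \to t$ with
$\gamma\delta_{i+1} = 0$ factors uniquely through $v_i$.

(2) Let $\Psi$ be an exact functor from a strictly full triangulated
subcategory containing the $c_i$ to $D^b(\cX)$, such that the $\Psi(c_i)$ are
sheaves.
Then $H^{-j}(\Psi(e_0))$ is isomorphic to the $j$-th homology of the complex
$\Psi(c_{\bullet})$ for every $j$.
For $j = 0$ the isomorphism is induced by $v_0$.
\end{Lem}

\begin{proof}
We construct the triangles by descending induction, proving (1) together with
the vanishing $\Hom(e_i[r], t) = 0$ for $r > 0$ and admissible $t$.
We start with $e_N = c_N$ and $v_N = \text{Id}$.
For $i < N$, property (1) for $i+1$ gives $u_i$, and we let $e_i$ be its cone.
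The vanishing for $e_i$ follows from that for $c_i$ and $e_{i+1}$.
If $\gamma\delta_{i+1} = \gamma u_iv_{i+1} = 0$, then $\gamma u_i = 0$ by the
uniqueness in (1) for $i+1$.
Hence $\gamma$ factors through $v_i$, and it does so uniquely because
$\Hom(e_{i+1}[1], t) = 0$.

For (2), the triangles give $\Psi(e_i) \in D^{\le 0}$, exact sequences
\[
0 \to H^{-1}(\Psi(e_i)) \to H^0(\Psi(e_{i+1})) \to \Psi(c_i) \to
H^0(\Psi(e_i)) \to 0,
\]
and isomorphisms $H^{-j}(\Psi(e_i)) \cong H^{-j+1}(\Psi(e_{i+1}))$ for
$j \ge 2$.
Therefore $H^0(\Psi(e_i)) = \Coker \Psi(\delta_{i+1})$, and
$H^{-j}(\Psi(e_i))$ is the $(i+j)$-th homology of $\Psi(c_{\bullet})$ for
$j \ge 1$.
\end{proof}


\section{Vector bundles on a smooth stack}

Let $\cX$ and $\cY$ be as in Theorem~\ref{main}, and put $n = \dim X$.
Around any closed point $x$, the natural morphism $\sigma: \cX \to X$ has
\'etale locally on $X$ the form $[U/G_x] \to U/G_x$.
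Here $U$ is a smooth affine variety, and the stabilizer $G_x$ is a finite group
which acts faithfully on $U$ and fixes a point over $x$.
The functor $\sigma_*$ takes invariants, so it is exact on quasi-coherent
sheaves and preserves coherence (cf. \cite{AV}~Lemmas~2.2.3 and 2.3.4).
The same holds for the products considered below.
Since $X$ is covered by $n+1$ affine open sets, the projection
$p_2: \cX \times \cY \to \cY$ has cohomological dimension at most $n$.
Thus for any vector bundle $V$ on $\cX$ and any $K \in D^b(\cX \times \cY)$,
\begin{equation}\label{amplitude}
K \in D^{[i,j]} \quad \Longrightarrow \quad \Phi^K(V) \in D^{[i,j+n]}.
\end{equation}

We fix an ample line bundle $L$ on $X$ and write
$M(m) = M \otimes \sigma^*L^m$.
As in \cite{Kawamata}~\S 4, we put
\[
E = \bigoplus_{0 \le j < g} T_{\cX}^{\otimes j},
\]
where $g$ is a bound for the orders of the stabilizers.
The Burnside--Brauer theorem (\cite{Isaacs}~Theorem~4.3) implies that, if $W$
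is a faithful representation of a finite group $G$, then every irreducible
representation of $G$ occurs in $W^{\otimes j}$ for some $0 \le j < |G|$.
Since $G_x$ acts faithfully on the tangent space at $x$, the fibers of $E$ and
of $E^{\vee}$ at $x$ contain all irreducible representations of $G_x$.
The following lemma is standard for such bundles (cf. \cite{OS}~\S 5).

\begin{Lem}\label{Serre}
Let $(\cZ, P_m)$ be one of the pairs
\[
(\cX, E(m)), \quad (\cX \times \cX, E(m) \boxtimes E(m)), \quad
(\cX \times S, p_1^*E(m)),
\]
where $S$ is an affine scheme of finite type, and let $a \in D^b(\cZ)$.
Then for $m \gg 0$ and all $j$, there is a natural isomorphism
\[
\Hom(P_m^{\vee}, a[j]) \cong \Hom(P_m^{\vee}, H^j(a)),
\]
and $H^j(a)$ is a quotient of a finite direct sum of copies of $P_m^{\vee}$.
\end{Lem}

\begin{proof}
Let $\sigma: \cZ \to Z$ be the morphism to $X$, $X \times X$ or $X \times S$,
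and let $\cO_Z(1)$ be $L$, $L \boxtimes L$ or $p_1^*L$ respectively.
For a coherent sheaf $M$ on $\cZ$, put $M' = \sigma_*(P_0 \otimes M)$.
Then $\Ext^i(P_m^{\vee}, M) = H^i(Z, M'(m))$, which vanishes for $i > 0$ and
$m \gg 0$.
The first assertion follows by the hypercohomology spectral sequence.

Since $M'(m)$ is globally generated for $m \gg 0$, it remains to show that
$\sigma^*M' \otimes P_0^{\vee} \to M$ is surjective.
We work on an affine chart $[U/G_z]$ at a closed point $z$.
The fiber of $P_0^{\vee}$ at $z$ contains all irreducible representations of
$G_z$, since those of a product of two groups are exterior tensor products.
Hence the fiber $M/\mathfrak{m}_zM$ is spanned by images of equivariant
homomorphisms from $P_0^{\vee}$.
These lift to equivariant homomorphisms $P_0^{\vee} \to M$ over $U$, because
$P_0^{\vee}$ is locally free and taking invariants is exact.
We conclude by Nakayama's lemma.
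\end{proof}

\begin{Cor}\label{detect}
Let $K \in D^b(\cX \times \cY)$ and $j \in \mathbb{Z}$.
If $H^j(\Phi^K(E(m))) = 0$ for all $m \gg 0$, then $H^j(K) = 0$.
\end{Cor}

\begin{proof}
Take an \'etale surjection $S \to \cY$ from an affine scheme, and let $K_S$ be
the pull-back of $K$ to $\cX \times S$.
Then
\[
\Gamma(S, H^j(\Phi^K(E(m)))) = \Hom(p_1^*E(m)^{\vee}, K_S[j]),
\]
and we apply Lemma~\ref{Serre}.
\end{proof}

\begin{Lem}\label{negative}
If $n > 0$ and $M$ is a torsion free coherent sheaf on $\cX$, then
$\Hom(E(m), M) = 0$ for $m \gg 0$.
\end{Lem}

\begin{proof}
The sheaf $M' = \sigma_*(E^{\vee} \otimes M)$ on $X$ is torsion free.
Its dual sheaf is a quotient of some $(L^{-s})^{\oplus l}$, so $M'$ embeds in
$(L^s)^{\oplus l}$.
Hence $\Hom(E(m), M) = H^0(X, M' \otimes L^{-m}) = 0$ for $m > s$.
\end{proof}

The diagonal $\Delta: \cX \to \cX \times \cX$ is a finite morphism.
Thus $\cO_{\Delta} = \Delta_*\cO_{\cX}$ is a coherent sheaf, and
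$\Phi^{\cO_{\Delta}} \cong \text{Id}$ by the projection formula.
Repeated use of Lemma~\ref{Serre} gives a resolution
\begin{equation}\label{diagonal}
\cdots \longrightarrow A_1 \boxtimes B_1 \xrightarrow{\ d_1\ }
A_0 \boxtimes B_0 \xrightarrow{\ \epsilon\ } \cO_{\Delta} \longrightarrow 0
\end{equation}
where the $A_i$ and $B_i$ are vector bundles on $\cX$.
Let $C_l$ be the complex $\{A_l \boxtimes B_l \to \dots \to A_0 \boxtimes B_0\}$
placed in degrees $[-l,0]$.
For $l \ge 1$ and $Z_l = \text{Ker}(d_l)$, we have a distinguished triangle
\begin{equation}\label{truncated}
Z_l[l] \to C_l \to \cO_{\Delta} \to Z_l[l+1].
\end{equation}

We end this section with some formulas for box products.
Let $A$ be a vector bundle on $\cX$, $b \in D^b(\cY)$ and
$K \in D^b(\cX \times \cY)$.
The projection formula, base change and adjunction give
\begin{align}
\Phi^{A \boxtimes b}(a) &\cong R\Gamma(\cX, A \otimes a) \otimes b,
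\label{box} \\
\Hom(A \boxtimes b, K) &\cong \Hom(b, \Phi^K(A^{\vee})). \label{adjoint}
\end{align}
Together they yield the K\"unneth formula
\begin{equation}\label{Kunneth}
\Hom(A \boxtimes b, A' \boxtimes b') \cong
\bigoplus_{j \ge 0} \Ext^j(A, A') \otimes \Hom(b[j], b').
\end{equation}
For a morphism $\gamma: A \boxtimes b \to K$ and a vector bundle $V$ on $\cX$,
we define
\[
\gamma_V: H^0(\cX, A \otimes V) \otimes b \to \Phi^{A \boxtimes b}(V)
\to \Phi^K(V),
\]
where the first arrow comes from $(\ref{box})$ and the second from $\gamma$.

\begin{Lem}\label{Yoneda}
The map $\gamma \mapsto (\gamma_V)$ is a bijection from
$\Hom(A \boxtimes b, K)$ to the set of natural transformations
$H^0(\cX, A \otimes V) \otimes b \to \Phi^K(V)$, where $V$ runs over the
category of all vector bundles on $\cX$.
\end{Lem}

\begin{proof}
We have $H^0(\cX, A \otimes V) = \Hom(A^{\vee}, V)$.
By Yoneda's lemma, evaluation at $\text{Id}_{A^{\vee}}$ identifies the second
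set with $\Hom(b, \Phi^K(A^{\vee}))$.
Our map then becomes the adjunction $(\ref{adjoint})$.
\end{proof}


\section{Extension of isomorphisms}

In this section we assume that $n > 0$, and fix a vector bundle $A$ on $\cX$.
For $r \ge 0$, let $\cC_r \subset D^b(\cX)$ be the full subcategory of objects
$a$ such that
\[
a \in D^{\le 0}, \qquad a^{\vee} \in D^{\le r}, \qquad
H^j(\cX, A \otimes a) = 0 \text{ for } j > 0.
\]
By taking minimal free complexes over the local rings, we see that the first
two conditions say that $a$ is locally isomorphic to a complex of vector bundles
in degrees $[-r,0]$.
In particular, $\cC_0$ consists of the vector bundles $V$ such that
$A \otimes V$ has no higher cohomology.
It contains $E(m)$ for $m \gg 0$ by Lemma~\ref{Serre}.

The $\cC_r$ are closed under finite direct sums, and both $\cC_r$ and
$\cC_r[1]$ are contained in $\cC_{r+1}$.
If $a \in D^b(\cX)$ is arbitrary, then $a[s]$ belongs to
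$\cC_{\infty} = \bigcup_r \cC_r$ for all $s \gg 0$.

\begin{Lem}\label{cone}
Let $r \ge 1$, let $a, a' \in \cC_r$ and let $b \in \cC_{r-1}$.
Then there is a distinguished triangle
\begin{equation}\label{triangle}
P[r-1] \longrightarrow c \xrightarrow{\ u\ } a \longrightarrow P[r],
\qquad P \in \cC_0, \quad c \in \cC_{r-1},
\end{equation}
such that $\Hom(P[r], a') = 0$ and every morphism $b \to a$ factors through $u$.
\end{Lem}

\begin{proof}
Take $m \gg 0$.
By Lemma~\ref{Serre}, there are a bundle $P = E(m)^{\oplus l} \in \cC_0$ and a
morphism $P^{\vee}[-r] \to a^{\vee}$ which is surjective on $H^r$.
We complete its dual $a \to P[r]$ to a triangle as in $(\ref{triangle})$.
The surjectivity gives $c^{\vee} \in D^{\le r-1}$.
The other two conditions defining $\cC_{r-1}$ hold for $c$ because they hold
for $P[r-1]$ and $a$.

Since $H^r(b^{\vee}) = 0$, we have
$\Hom(b, P[r]) = \Hom(P^{\vee}, b^{\vee}[r]) = 0$ by Lemma~\ref{Serre}, and
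this gives the factorization.
Finally, $a' \in D^{\ge -r}$ and $H^{-r}(a')$ is locally a subsheaf of a vector
bundle.
Hence $\Hom(P[r], a') = \Hom(P, H^{-r}(a')) = 0$ by Lemma~\ref{negative}.
\end{proof}

\begin{Thm}\label{extension}
Let $F$ and $G$ be exact functors from $D^b(\cX)$ to a triangulated category,
and assume that $F$ is fully faithful.
Then every isomorphism of functors
$\theta: G \vert_{\cC_0} \to F \vert_{\cC_0}$ extends to an isomorphism
$G \to F$ which commutes with shifts.
\end{Thm}

\begin{proof}
We assume that $\theta$ is given on $\cC_{r-1}$ for some $r \ge 1$, and prove
that it extends uniquely to $\cC_r$.

Let $a, a' \in \cC_r$.
If a triangle $(\ref{triangle})$ satisfies $\Hom(P[r], a') = 0$, then
$\Hom(G(P)[r], F(a')) = 0$, because $G(P) \cong F(P)$ and $F$ is fully faithful.
Hence in this case composition with $G(u)$ is an injection
\begin{equation}\label{injective}
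\Hom(G(a), F(a')) \hookrightarrow \Hom(G(c), F(a')).
\end{equation}

Given $g: b \to a$ with $b \in \cC_{r-1}$, we say that a morphism
$t: G(a) \to F(a)$ is {\it compatible} with $g$ if $tG(g) = F(g)\theta_b$.
It is then also compatible with $gg'$ for every morphism $g': b' \to b$ of
$\cC_{r-1}$.
For any triangle $(\ref{triangle})$, there is an isomorphism $t$ compatible
with $u$.
Indeed, the first arrow of the triangle lies in $\cC_{r-1}$, so the left square
below commutes and can be completed to an isomorphism of triangles:
\begin{equation}\label{TR3}
\begin{CD}
G(P[r-1]) @>>> G(c) @>{G(u)}>> G(a) @>>> G(P[r-1])[1] \\
@V{\theta}VV @V{\theta}VV @VtVV @V{\theta[1]}VV \\
F(P[r-1]) @>>> F(c) @>{F(u)}>> F(a) @>>> F(P[r-1])[1].
\end{CD}
\end{equation}
For each $a$, we choose such a diagram with $\Hom(P[r], a) = 0$, and put
$\theta_a = t$.

We claim that $\theta_a$ is compatible with every $g: b \to a$ with
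$b \in \cC_{r-1}$.
By Lemma~\ref{cone} applied to $b \oplus c$, there is a second triangle whose
middle arrow $\tilde u: \tilde c \to a$ is such that both $g$ and $u$ factor
through it.
A morphism $\tilde t$ compatible with $\tilde u$ is compatible with both $g$
and $u$.
By $(\ref{injective})$ with $a' = a$, we have $\tilde t = \theta_a$, and the
claim follows.

Taking $g = \text{Id}$, we see that $\theta_a$ is the given isomorphism when
$a \in \cC_{r-1}$.
Let $f: a \to a'$ be a morphism of $\cC_r$, and take a triangle
$(\ref{triangle})$ with $\Hom(P[r], a') = 0$.
The claim gives
\[
\theta_{a'}G(f)G(u) = F(fu)\theta_c = F(f)\theta_aG(u),
\]
hence $\theta_{a'}G(f) = F(f)\theta_a$ by $(\ref{injective})$.
Thus $\theta$ extends to $\cC_r$.
The extension is unique, since the compatibility with the chosen $u$ already
determines $\theta_a$.
By induction, $\theta$ extends uniquely to $\cC_{\infty}$.

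It remains to consider shifts.
Let $V \in \cC_0$, and take the diagram $(\ref{TR3})$ which defines
$\theta_{V[1]}$, so that $r = 1$.
The last arrow of its triangle is $w[1]$ for a morphism $w: V \to P$ of $\cC_0$.
The right square gives
\[
F(w)[1] \circ \theta_{V[1]} = (\theta_PG(w))[1] = F(w)[1] \circ \theta_V[1].
\]
Hence $\theta_{V[1]} - \theta_V[1]$ factors through $F(c)$.
It is zero, because $V$ and $c$ are sheaves and so
$\Hom(G(V)[1], F(c)) \cong \Hom(V[1], c) = 0$.
Therefore $a \mapsto \theta_{a[1]}[-1]$ is another extension of $\theta$ from
$\cC_0$ to $\cC_{\infty}$.
By uniqueness, $\theta_{a[1]} = \theta_a[1]$ for all $a \in \cC_{\infty}$.

For any $a \in D^b(\cX)$, we now put $\theta_a = \theta_{a[s]}[-s]$ with
$s \gg 0$.
This is independent of $s$ and commutes with shifts.
It is functorial, because any two objects can be moved into $\cC_{\infty}$ by
the same shift.
\end{proof}


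\section{Proof of Theorem~\ref{main}}

If $n = 0$, then $D^b(\cX)$ is the category of finite dimensional graded vector
spaces.
In this case $F(a) \cong a \otimes F(\mathbb{C})$ functorially and
$\Phi^e(\mathbb{C}) = e$, so the theorem holds with $e = F(\mathbb{C})$.
We assume from now on that $n > 0$, and fix a resolution $(\ref{diagonal})$.

\subsection{Step 1}

We show that there is an integer $k \ge 0$ such that
\begin{equation}\label{bounded}
F(M) \in D^{[-k,k]} \text{ for every coherent sheaf } M \text{ on } \cX.
\end{equation}
This is the known argument by strong generation
(cf. \cite{BvdB} and \cite{Stacks}~Tag~0FZ8).

The sheaf $\cO_{\Delta}$ is a perfect complex, and $\cX \times \cX$ has finite
cohomological dimension.
Hence the last arrow of $(\ref{truncated})$ vanishes for some large $l$, and
then $M$ is a direct summand of $\Phi^{C_l}(M)$.
By $(\ref{box})$, the latter is an iterated extension of copies of the objects
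$B_i[i-j]$ for $0 \le i \le l$ and $0 \le j \le n$.
It suffices to choose $k$ so that $F$ sends these finitely many objects into
$D^{[-k,k]}$.

It follows from $(\ref{bounded})$ that $F(D^{\le j}) \subset D^{\le j+k}$ for
all $j$.
We put
\[
N = 2n + 2k + 1, \qquad A = A_0 \oplus \dots \oplus A_N,
\]
and let $\cC_0$ be the category defined by this bundle $A$ in \S 4.

\subsection{Step 2}

We apply $F$ to the second factors of $C_N$.
By $(\ref{Kunneth})$, every homomorphism between box products of vector bundles
is a sum $\sum \alpha \boxtimes \beta$, and the rule
$\sum \alpha \boxtimes \beta \mapsto \sum \alpha \boxtimes F(\beta)$ is well
defined and respects composition.
It turns $C_N$ into a complex of objects
\[
c_i = A_i \boxtimes F(B_i) \in D^b(\cX \times \cY) \qquad (0 \le i \le N)
\]
with differentials $\delta_i$.
Since $F$ is fully faithful, $(\ref{Kunneth})$ also gives
$\Hom(c_i[r], c_j) = 0$ for $r > 0$.
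Let $v = v_0: c_0 \to e_0$ be given by Lemma~\ref{conv}.

For a vector bundle $V$, the functor $K \mapsto H^0(\Phi^K(V))$ turns $C_N$
into a complex of sheaves
\[
W_i(V) = H^0(\cX, A_i \otimes V) \otimes B_i \qquad (0 \le i \le N)
\]
with an augmentation $\epsilon_V: W_0(V) \to V$.
By the definition of the $\delta_i$, the morphisms
\begin{equation}\label{compare}
F(W_i(V)) = H^0(\cX, A_i \otimes V) \otimes F(B_i) \to \Phi^{c_i}(V)
\end{equation}
given by $(\ref{box})$ commute with the differentials.
They are functorial in $V$, and are isomorphisms if $V \in \cC_0$.

\begin{Lem}\label{rho}
For $V \in \cC_0$, there is a unique morphism
$\rho_V: \Phi^{e_0}(V) \to F(V)$ such that $\rho_Vv_V = F(\epsilon_V)$.
It is functorial in $V$, and its cone lies in $D^{\le -n-k-2}$.
\end{Lem}

\begin{proof}
The terms of $C_N \otimes p_1^*V$ have no higher direct images under $p_2$, so
the complex $W_{\bullet}(V)$ represents $\Phi^{C_N}(V)$.
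We have $\Phi^{Z_N}(V)[N] \in D^{\le n-N}$ by $(\ref{amplitude})$.
Hence $(\ref{truncated})$ shows that $\epsilon_V$ identifies the zeroth
homology of $W_{\bullet}(V)$ with $V$, and that the $j$-th homology vanishes
for $0 < j < N-n$.

The essential image of $F$ is a triangulated subcategory, on which $F$ has an
exact quasi-inverse $F^{-1}$.
The objects $K$ such that $\Phi^K(V)$ lies in this image form a triangulated
subcategory, which contains the $c_i$ by $(\ref{compare})$.
We apply Lemma~\ref{conv}~(2) to $\Psi(K) = F^{-1}(\Phi^K(V))$.
We find that the object
\[
Q(V) = F^{-1}(\Phi^{e_0}(V))
\]
lies in $D^{\le 0}$, that $\tau_{<0}Q(V) \in D^{\le n-N}$, and that the
morphism $W_0(V) \to Q(V)$ corresponding to $v_V$ induces an isomorphism
$V \cong H^0(Q(V))$.
Both $Q(V)$ and this isomorphism are functorial in $V$.

Since $\Hom(Q(V), V) = \Hom(H^0(Q(V)), V)$, the truncation morphism
\[
Q(V) \to H^0(Q(V)) \cong V
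\]
is the only one whose composition with $W_0(V) \to Q(V)$ is $\epsilon_V$.
It is functorial, and its cone lies in $D^{\le n-N-1}$.
Its image under $F$ is the required $\rho_V$, because $n-N-1+k = -n-k-2$.
\end{proof}

\subsection{Step 3}

We define
\[
e = \tau_{\ge -k}e_0
\]
and prove that $\Phi^e \cong F$.

Let $V \in \cC_0$.
By Lemma~\ref{rho}, $H^j(\rho_V)$ is an isomorphism for $j \ge -n-k$.
By $(\ref{bounded})$, it follows that $H^j(\Phi^{e_0}(V)) = 0$ for
$-n-k \le j < -k$.
Since $E(m) \in \cC_0$ for $m \gg 0$, Corollary~\ref{detect} gives
$H^j(e_0) = 0$ in the same range.
In other words, the object $\bar e = \tau_{<-k}e_0$ lies in $D^{\le -n-k-1}$.

We consider the distinguished triangle
\[
\Phi^{\bar e}(V) \to \Phi^{e_0}(V) \to \Phi^e(V) \to \Phi^{\bar e}(V)[1].
\]
By $(\ref{amplitude})$, its first term lies in $D^{\le -k-1}$ and its third
term in $D^{\ge -k}$.
Thus we obtain isomorphisms
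\[
\Phi^e(V) \cong \tau_{\ge -k}\Phi^{e_0}(V) \cong \tau_{\ge -k}F(V) \cong F(V),
\]
where the second is induced by $\rho_V$.
They are functorial in $V \in \cC_0$.
By Theorem~\ref{extension}, they extend to an isomorphism of exact functors
$\Phi^e \cong F$.

\subsection{Step 4}

We prove the uniqueness.
Let $e' \in D^b(\cX \times \cY)$ be an object with an isomorphism
$\Phi^{e'} \cong F$, by which we identify these two functors.
Then $e' \in D^{\ge -k}$ by $(\ref{bounded})$ and Corollary~\ref{detect}.

By Lemma~\ref{Yoneda}, there is a morphism $\gamma: c_0 \to e'$ such that
$\gamma_V = F(\epsilon_V)$ for all vector bundles $V$.
The composition $W_1(V) \to W_0(V) \to V$ is zero, and $(\ref{compare})$
commutes with the differentials, so $(\gamma\delta_1)_V = 0$ for all $V$.
Hence $\gamma\delta_1 = 0$ by the same lemma.
Moreover $e'$ is admissible, because $(\ref{adjoint})$ gives
\[
\Hom(c_i[r], e') \cong \Hom(F(B_i)[r], F(A_i^{\vee}))
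\cong \Hom(B_i[r], A_i^{\vee}) = 0
\]
for $r > 0$.
By Lemma~\ref{conv}~(1), we have $\gamma = hv$ for a morphism $h: e_0 \to e'$.

For $V \in \cC_0$, the morphism $\Phi^{e_0}(V) \to F(V)$ induced by $h$ is
equal to $\rho_V$ by the uniqueness in Lemma~\ref{rho}.
Its cone therefore lies in $D^{\le -n-k-2}$, and so does the cone of $h$ by
Corollary~\ref{detect}.
Thus $h$ induces an isomorphism
\[
e = \tau_{\ge -k}e_0 \cong \tau_{\ge -k}e' \cong e',
\]
and Theorem~\ref{main} is proved. \qed


\end{document}
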